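\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\W{{\mathcal W}}
\newcommand\cP{{\mathcal P}}
\newcommand\cC{{\mathcal C}}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\sto{\stackrel{s}{\to}}
\newcommand\rto{\stackrel{r}{\to}}
\newcommand\opsp{\sigma^{\sf op}}
\newcommand\spec{{\rm spec}}
\newcommand\spess{{\rm spec}_{\rm ess}}
\newcommand\spp{{\rm spec}_{\rm point}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Limit Operators and Favard's Condition]
{Limit Operators, Favard's Condition, and the Essential Spectrum
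in the Wiener Algebra: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chandler-Wilde and Lindner characterised, through limit operators,
invertibility at infinity and Fredholmness of rich operators in the Wiener
algebra on the spaces $\ell^p(\Z^N,U)$, $U$ a Banach space. For $N=1$ this
describes the essential spectrum by the bounded eigenfunctions of the limit
operators. We give a short, self-contained proof that treats all $p$ together.
A pointwise estimate takes the place of duality, interpolation and the
noncommutative Wiener lemma. A regulariser is then written down column by
column. Finally, Favard's condition is shown to be sufficient on $\Z$ in one
step, by joining two occurrences of the same limit operator into a periodic
operator. The last argument also gives the corresponding results for
band-dominated operators on $\ell^\infty(\Z,U)$ and for almost periodic
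operators in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $A=[a_{ij}]_{i,j\in\Z}$ be a band matrix with bounded complex entries. A
\emph{limit operator} of $A$ is an entrywise limit of matrices
$[a_{i+h(n),j+h(n)}]$ with $|h(n)|\to\infty$, and $\opsp(A)$ is the set of all
of these. The memoir \cite{CWL} of Chandler-Wilde and Lindner opens with the
formula
\begin{equation}\label{eq:intro}
\spess(A)=\bigcup_{B\in\opsp(A)}
\{\lambda\in\C:\ Bx=\lambda x\text{ for some bounded }x\ne0\},
\end{equation}
valid on $\ell^p(\Z)$ for $1\le p\le\infty$. The theorem behind it occupies
\cite[\S6.5]{CWL}. It allows the lattice $\Z^N$, entries that are operators on
an arbitrary Banach space $U$, and infinitely many diagonals with summable
norms. We state it in full as Theorem~\ref{main} and Corollary~\ref{cor:spec},
and our purpose is to prove it simply. From operator theory the proof uses only
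textbook facts, chiefly the theorems of Riesz (an injective compact
perturbation of the identity is bijective) and Atkinson (an operator is
Fredholm iff it is invertible modulo compact operators).

There are three ideas. The first is that a lower bound for $B$ in any one
$\ell^p$ norm improves itself to a pointwise bound
\[
\|x(i)\|\le\sum_j g(i-j)\,\|Bx(j)\|
\]
for all bounded $x$, with $g$ summable. After this the exponent $p$ plays
almost no role.

The second is that, if the limit operators are invertible, one $g$ dominates
all their inverses. We may therefore take each column of a regulariser of $A$
from a different inverse, namely that of the limit operator which $A$ most
resembles near that column.

The third concerns $N=1$. By its definition, a limit operator $B$ occurs in
$A$, approximately, again and again. Cut $A$ at two such occurrences and join
the ends. The resulting periodic operator resembles $B$ at the seam, and some
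limit operator everywhere else. So it is injective if the limit operators are.
On periodic sequences it is then surjective, and surjectivity passes to $B$.

\subsection{A Brief History}\label{sec:history}
\

\textbf{Limit Operators.} The method originates with Favard \cite{Favard} and
Muhamadiev \cite{Muh}. Lange and Rabinovich \cite{LR} applied it to the scalar
Wiener algebra, and the vector-valued theory is developed in \cite{RRS,Li06}.
The proof in \cite{CWL} draws on these books for the inverse closedness of the
Wiener algebra, for the criterion for invertibility at infinity of
band-dominated operators (in which local regularisers are assembled with a
partition of unity), and for a uniform boundedness theorem on $\ell^\infty$. It
adds a duality theory for $c_0$, $\ell^1$ and $\ell^\infty$, and uses
Riesz--Thorin interpolation. Later, Seidel \cite{Se14} streamlined the theory
and removed the hypotheses on preduals, as well as the restriction on $U$ in
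Lindner's theorem \cite{Li08} that the index does not depend on $p$. His main
tool is a description of Fredholm operators by $\cP$-compact projections.
Lindner and Seidel \cite{LS} proved uniform boundedness for all $p$ by
localising lower norms on a sequence of scales. None of these results is used
below.

\textbf{Favard's Condition.} This is the requirement that all limit operators
be injective on $\ell^\infty$. That it suffices for $N=1$ was proved in
\cite{CWL08} and is quoted in \cite{CWL}. The proof, outlined in
\cite[\S6.3]{CWL}, has three steps. Zorn's lemma gives each limit operator $B$
a self-similar limit operator of its own; this is shown to be surjective; and
surjectivity is transferred back to $B$. The last two steps are separate
applications of the collectively compact operator theory of \cite{CWZ}. For
$\dim U<\infty$, Seidel \cite{Se15} gave another proof, using approximation
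numbers and the main theorem of \cite{LS}, and left its extension to
infinite-dimensional $U$ for future work.

\textbf{Sources of Our Arguments.} Lemma~\ref{lem:point} is a form of the
commutator method of Sj\"ostrand \cite{Sj}, which Shin and Sun \cite{SS} used
to compare lower bounds for different $p$. We use an exponential weight, as in
Combes--Thomas estimates, in place of a cut-off; this avoids truncations and
coverings. Section~\ref{sec:nec} starts from the standard argument of
\cite[Theorem 16]{Se14}, and Section~\ref{sec:reg} is a discrete version of
E.\,E.~Levi's freezing of coefficients. Lemma~\ref{lem:approx} combines the
compactness argument of \cite{CWZ} with periodic approximation, which goes back
to \cite{Muh} and is used by Kurbatov \cite{Kur} and by Chandler-Wilde and
Lindner. Wrapping the segment between two copies of a pattern into a circle is
familiar in symbolic dynamics; Paturi and Kari \cite[Lemma 15]{PK} use it to
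deduce surjectivity from injectivity for non-uniform cellular automata. What we
add on this point is that it applies directly to \emph{every} limit operator,
so that self-similarity is not needed.

\subsection{Summary and the Main Results}
Section~\ref{sec:wiener} gives the definitions and states the main theorem.
Section~\ref{sec:point} proves the pointwise estimate. Section~\ref{sec:fred}
deduces the equivalences that do not involve Favard's condition, and
Section~\ref{sec:favard} proves the rest. Section~\ref{sec:ap}, which is not
needed for the main theorem, recovers the almost periodic result
\cite[Theorem 6.38]{CWL}. The results are essentially known, apart from a small
correction in Example~\ref{ex:one}; the contribution is the proof.

\section{The Wiener Algebra and the Main Theorem}\label{sec:wiener}

\subsection{Spaces and Limit Operators}
Let $U\neq\{0\}$ be a complex Banach space and $N\in\N$. Put
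$Y^p=\ell^p(\Z^N,U)$ for $1\le p\le\infty$ and $Y^0=c_0(\Z^N,U)$. The letter
$Y$ stands for any of these spaces, so that
$\|x\|_\infty\le\|x\|_Y\le\|x\|_1$. We write $|k|$ for the maximum norm of
$k\in\Z^N$ and $|x|$ for the scalar sequence $(\|x(i)\|)_i$. \emph{Strict
convergence}, $x_n\sto x$, means that $(x_n)$ is bounded in $Y^\infty$ and
$x_n(i)\to x(i)$ in $U$ for each $i$.

Let $V_kx(i)=x(i-k)$ and $R_ix=x(i)$, and let $E_ju$ be the sequence with $u$
at $j$ and zeros elsewhere. Let $P_m$ be multiplication by the indicator
function of $\{|i|\le m\}$, and $Q_m=I-P_m$. An operator $A\in L(Y)$ has
\emph{rows} $R_iA$, \emph{columns} $AE_j$, \emph{entries} $a_{ij}=R_iAE_j$, and
\emph{translates}
\[
A^{(k)}:=V_{-k}AV_k,\qquad k\in\Z^N.
\]

We use the terminology of \cite{CWL}. The set $K(Y,\cP)$ consists of the
$T\in L(Y)$ with $\|Q_mT\|+\|TQ_m\|\to0$, and $A$ is \emph{invertible at
infinity} if $AS-I,\,SA-I\in K(Y,\cP)$ for some $S\in L(Y)$. A bounded sequence
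$(A_n)$ \emph{$\cP$-converges} to $B$ if $\|P_m(A_n-B)\|+\|(A_n-B)P_m\|\to0$
for each $m$. The $\cP$-limits of sequences $A^{(h(n))}$ with
$|h(n)|\to\infty$ are the \emph{limit operators} of $A$. They form a
translation invariant set $\opsp(A)$. If every such sequence of translates has
a $\cP$-convergent subsequence, $A$ is \emph{rich}. A subset $\sigma$ of
$\opsp(A)\subset L(Y^\infty)$ is \emph{$S$-dense} if for each $B\in\opsp(A)$
there are $B_n\in\sigma$ with $B_nx\sto Bx$ for all $x\in Y^\infty$.

\subsection{The Wiener Algebra}
An \emph{envelope} of a matrix $A=[a_{ij}]$ over $L(U)$ is a non-negative
$w\in\ell^1(\Z^N)$ with $\|a_{ij}\|\le w(i-j)$ for all $i,j$. Such a matrix
acts on every $Y$, with $|Ax|\le w*|x|$. Let $\W_w$ be the set of operators
with envelope $w$. The \emph{Wiener algebra} $\W=\bigcup_w\W_w$ is a Banach
algebra, $\|A\|_\W$ being the $\ell^1$ norm of the least envelope.

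By dominated convergence, each $A\in\W$ preserves strict convergence. For the
same reason, if the $D_n$ have a common envelope and each entry of $D_n$ tends
to $0$ in norm, then on every $Y$
\begin{equation}\label{eq:rows}
\|R_iD_n\|+\|D_nE_i\|\to0,\qquad i\in\Z^N.
\end{equation}
Thus $\W_w$ is closed under $\cP$-limits, and on it $\cP$-convergence is
convergence in the metric $d(A,B)=\sum_{i,j}2^{-|i|}\|a_{ij}-b_{ij}\|$. In
particular, for $A\in\W_w$, neither richness nor $\opsp(A)\subset\W_w$ depends
on $Y$. If $A$ is rich, its translates have compact closure in $(\W_w,d)$, and
$\opsp(A)$ is their set of cluster points as $|k|\to\infty$. Hence
\begin{equation}\label{eq:compact}
\opsp(A)\text{ is non-empty and compact, and }\
d(A^{(k)},\opsp(A))\to0\text{ as }|k|\to\infty.
\end{equation}

We need two closed two-sided ideals of $\W$. The ideal $\W_c$ consists of the
operators whose entries are compact, and $\W_0$ of those for which each
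diagonal vanishes at infinity. If $T\in\W_0$ then $\|T-P_mTP_m\|_\W\to0$. So,
on every $Y$, we have $\W_0\subset K(Y,\cP)$, and the members of
$\W_0\cap\W_c$ are compact. If $\dim U<\infty$, then $\W_c=\W$ and $\W_w$ is
compact, so that every $A\in\W$ is rich.

\subsection{The Main Theorem}

\begin{Theorem}\label{main}
Let $A\in\W$ be rich.

\textbf{a)} The following are equivalent, and they hold if $A$ is Fredholm on
some $Y$.
\begin{itemize}
\item[(i)] $A$ is invertible at infinity on some $Y$.
\item[(ii)] $A$ is invertible at infinity on every $Y$.
\item[(iii)] On some $Y$, every $B\in\opsp(A)$ is invertible.
\item[(iv)] Every $B\in\opsp(A)$ is invertible in $\W$, and the inverses have a
common envelope. In particular, $\sup_Y\sup_B\|B^{-1}\|_{L(Y)}<\infty$.
\end{itemize}

\textbf{b)} If $A-I\in\W_c$, they are also equivalent to each of the following.
\begin{itemize}
\item[(v)] $A$ is Fredholm on some $Y$.
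\item[(vi)] $A$ is Fredholm on every $Y$, with kernel and index independent of
$Y$.
\item[(vii)] On $Y^\infty$, every $B\in\opsp(A)$ is injective, and the
surjective ones are $S$-dense.
\end{itemize}

\textbf{c)} If $A-I\in\W_c$ and $N=1$, they are also equivalent to:
\begin{itemize}
\item[(viii)] On $Y^\infty$, every $B\in\opsp(A)$ is injective.
\end{itemize}
\end{Theorem}

Let $\spess(A)$ be the set of $\lambda$ for which $A-\lambda I$ is not
Fredholm, and $\spp^\infty(B)$ the set of eigenvalues of $B$ on $Y^\infty$. Put
$\Lambda=\varnothing$ if $\dim U<\infty$, and $\Lambda=\{1\}$ otherwise.

\begin{Corollary}\label{cor:spec}
If $A\in I+\W_c$ is rich, then $\spess(A)$ does not depend on $Y$, and
\[
\spess(A)=\bigcup_{B\in\opsp(A)}\spec(B)
\]
on every $Y$. If $N=1$, this set equals
$\Lambda\cup\bigcup_{B\in\opsp(A)}\spp^\infty(B)$.
\end{Corollary}

\begin{proof}
If $\lambda\notin\Lambda$, then $A-\lambda I$ is a non-zero multiple of a rich
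member of $I+\W_c$, and Theorem~\ref{main} applies. If $\dim U=\infty$, no
$K\in\W_c$ is Fredholm, because $KE_0$ is compact while $E_0$ is an isometry.
So $1$ then lies in $\spess(A)$ and in every $\spec(B)$.
\end{proof}

\begin{Remark}
Part a) contains \cite[Theorem 6.40]{CWL}. With Corollary~\ref{cor:spec}, part
b) gives Corollaries 6.43, 6.45 and 6.46 there, and part c) gives Corollaries
6.48 and 6.49 and formula \eqref{eq:intro}. The collective compactness
hypothesis $I-A\in UM(Y)$ of \cite{CWL} implies $A-I\in\W_c$. As in
\cite{Se14}, no predual or preadjoint is assumed.
\end{Remark}

\begin{Example}\label{ex:one}
The set $\Lambda$ is missing from the last formula of
\cite[Corollary 6.48]{CWL}, but it is needed. Take $U=\ell^2(\N)$,
$\kappa={\rm diag}(1,\frac12,\frac13,\dots)$ and $Ax(i)=x(i)+\kappa x(i)$. Then
$\opsp(A)=\{A\}$ and $1\in\spess(A)$, although $A-I$ is injective on
$Y^\infty$.
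\end{Example}

The implications (ii)$\Rightarrow$(i), (vi)$\Rightarrow$(v) and
(iv)$\Rightarrow$(vii)$\Rightarrow$(viii) are trivial. Section~\ref{sec:fred}
shows that each of (i), (v) implies (iii), that (iii)$\Rightarrow$(iv), and
that (iv) implies (ii) and, in case b), (vi). Section~\ref{sec:favard} shows
that (iii) follows from (vii) in case b) and from (viii) in case c).

\section{A Pointwise Estimate}\label{sec:point}

In this section $B\in\W_w$, and we assume that, for one space $Y$ and some
$C>0$,
\begin{equation}\label{eq:lower}
\|x\|_Y\le C\|Bx\|_Y\qquad\text{for all finitely supported }x.
\end{equation}
By density, the same then holds for all $x\in Y^1$.

\begin{Lemma}\label{lem:point}
There is a non-negative $g\in\ell^1(\Z^N)$, depending only on $w$ and $C$, such
that
\begin{equation}\label{eq:point}
|x|\le g*|Bx|,\qquad x\in Y^\infty.
\end{equation}
\end{Lemma}

\begin{proof}
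By dominated convergence we can fix $\eps>0$ such that
\[
\gamma(k):=Cw(k)(1-e^{-\eps|k|})\qquad\text{satisfies}\qquad
\|\gamma\|_1\le\tfrac14 .
\]
Put $\ph_i(j)=e^{-\eps|j-i|}$. The ratio $\ph_i/\ph_{i-k}$ lies between
$e^{-\eps|k|}$ and $e^{\eps|k|}$, so that
\begin{equation}\label{eq:weight}
|\ph_i-\ph_{i-k}|\le(1-e^{-\eps|k|})(\ph_i+\ph_{i-k}).
\end{equation}
Let $x\in Y^\infty$. Then $\ph_ix\in Y^1$, and $u(i):=\|\ph_ix\|_Y$ defines a
bounded sequence with $|x|\le u$. Write $B=\sum_kM_kV_k$, where
$M_kx(j)=b_{j,j-k}x(j)$, so that $\|M_k\|\le w(k)$. Then
\[
B(\ph_ix)=\ph_iBx+\sum_kM_kV_k\big((\ph_i-\ph_{i-k})x\big).
\]
Applying \eqref{eq:lower} to $\ph_ix$ and using \eqref{eq:weight}, we obtain
\[
u(i)\le C\|\ph_iBx\|_1+\sum_k\gamma(k)\big(u(i)+u(i-k)\big).
\]
This says that $u\le C\ph_0*|Bx|+\mu*u$, where
$\mu=\gamma+\|\gamma\|_1\delta_0$ and $\delta_0$ is the unit for convolution.
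Since $\|\mu\|_1\le\frac12$ and $u$ is bounded, iteration gives $u\le g*|Bx|$
with $g=C\sum_{n\ge0}\mu^{*n}*\ph_0$.
\end{proof}

\begin{Corollary}\label{cor:inv}
Suppose also that for each finitely supported $y$ there is a bounded sequence
$(z_n)\subset Y^\infty$ with $Bz_n\sto y$. Then $B$ is invertible in $\W$ and
$B^{-1}\in\W_g$. In particular this holds if $B$ is invertible on $Y$ and
$\|B^{-1}\|_{L(Y)}\le C$.
\end{Corollary}

\begin{proof}
By \eqref{eq:point}, $|z_n-z_m|\le g*|Bz_n-y|+g*|Bz_m-y|$, and the right side
tends to $0$ pointwise as $n,m\to\infty$. So $z_n\sto z$ for some
$z\in Y^\infty$, and $Bz=y$. By \eqref{eq:point} again, $z$ is the only bounded
solution, and $|z|\le g*|y|$. The solutions for $y=E_ju$ therefore define the
columns of an operator $G\in\W_g$ with $BG=I$. As $B$ is injective on
$Y^\infty$, also $GB=I$. For the last sentence take $z_n=B^{-1}y$.
\end{proof}

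\section{Invertibility at Infinity and Fredholmness}\label{sec:fred}

Throughout this section $A\in\W_w$ is rich.

\subsection{Invertibility of the Limit Operators}\label{sec:nec}
\

\begin{proof}[Proof that each of (i) and (v) implies (iii)]
On the given space $Y$ we have $AS=I+T_1$ and $SA=I+T_2$, where $S\in L(Y)$ and
$T_1,T_2$ are compact or in $K(Y,\cP)$. For $T=T_1,T_2$ and finitely supported
$x$ we claim that
\begin{equation}\label{eq:negl}
T^{(k)}x\sto0\qquad\text{as }|k|\to\infty.
\end{equation}
Since $T^{(k)}x(i)=(TV_kx)(i+k)$, this is clear if $\|Q_mT\|\to0$. That leaves
only the case of a compact $T$ on $Y^\infty$. There, finite sums
$\sum c_kV_kx$ with $|c_k|\le1$ have norm at most $\|x\|_1$, so that
$\sum_k|f(V_kx)|<\infty$ for each bounded functional $f$. Thus $V_kx\to0$
weakly and $\|TV_kx\|\to0$, which proves the claim.

Let $B$ be the $\cP$-limit of $A_n=A^{(h(n))}$, where $|h(n)|\to\infty$. If
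$x=P_mx$, then translating $SA=I+T_2$ gives
\[
\|x\|_Y\le\|S\|\,\|A_nx\|_Y+\|P_mT_2^{(h(n))}x\|_Y\ \to\ \|S\|\,\|Bx\|_Y,
\]
which is \eqref{eq:lower}. If $y$ is finitely supported, the sequence
$z_n=S^{(h(n))}y$ is bounded, and
\[
Bz_n=y+T_1^{(h(n))}y+(B-A_n)z_n\ \sto\ y
\]
by \eqref{eq:negl} and \eqref{eq:rows}. So $B$ is invertible by
Corollary~\ref{cor:inv}.
\end{proof}

\begin{proof}[Proof that (iii) implies (iv)]
By Corollary~\ref{cor:inv}, each $B\in\opsp(A)$ is invertible in $\W$, and it
suffices to bound $\|B^{-1}\|_{L(Y^\infty)}$ uniformly. If there is no such
bound, there are $B_n\in\opsp(A)$ and $x_n$ with $\|x_n\|_\infty=1$ and
$\|B_nx_n\|_\infty\to0$. After translating $B_n$ and $x_n$, we may assume that
$\|x_n(0)\|\ge\frac12$. By \eqref{eq:compact}, we may also assume that $B_n$
converges to some $B\in\opsp(A)$. Then $Bx_n\sto0$ by \eqref{eq:rows}. Since
$B^{-1}\in\W$, it follows that $x_n\sto0$, a contradiction.
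\end{proof}

\subsection{An Explicit Regulariser}\label{sec:reg}
\

\begin{proof}[Proof that (iv) implies (ii)]
Let $g$ be the common envelope. For $j\in\Z^N$ choose $B_j\in\opsp(A)$ nearest
to $A^{(j)}$ in the metric $d$. By \eqref{eq:compact}, the entries of
$D_j:=A^{(j)}-B_j\in\W_{2w}$ tend to $0$ as $|j|\to\infty$. Define $S$ by its
columns and $S'$ by its rows:
\begin{equation}\label{eq:reg}
SE_j:=V_jB_j^{-1}E_0,\qquad R_jS':=R_0B_j^{-1}V_{-j},\qquad j\in\Z^N.
\end{equation}
Both matrices have envelope $g$, and
\[
R_{j+m}(AS-I)E_j=R_mD_jB_j^{-1}E_0,\qquad
R_j(S'A-I)E_{j+m}=R_0B_j^{-1}D_jE_m .
\]
For fixed $m$, both expressions tend to $0$ as $|j|\to\infty$, by
\eqref{eq:rows}. Thus $AS-I$ and $S'A-I$ lie in $\W_0$. So does
$S'-S=S'(I-AS)+(S'A-I)S$, and hence so does $SA-I$. Since
$\W_0\subset K(Y,\cP)$ for every $Y$, this proves (ii).
\end{proof}

\begin{proof}[Proof that (iv) implies (vi) when $A-I\in\W_c$]
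Now $B_j-I\in\W_c$, so that $B_j^{-1}-I=(I-B_j)B_j^{-1}\in\W_c$, and
$S-I\in\W_c$ by \eqref{eq:reg}. Hence $SA-I$ and $AS-I$ lie in $\W_0\cap\W_c$,
and $A$ is Fredholm on every $Y$.

To compare the spaces, write $SA=G_1+F_1$ and $AS=G_2+F_2$, where each $F_l$
has finitely many non-zero entries and $\|G_l-I\|_\W<1$. Then
$G_l^{-1}\in\W$ and, for $x,y\in Y$,
\[
x=G_1^{-1}(SAx-F_1x),\qquad y=A(SG_2^{-1}y)-F_2G_2^{-1}y .
\]
The first identity shows that $Ax\in Y^1$ implies $x\in Y^1$, and the second
that $Y=A(Y)+Y^1$. So $A$ has the same kernel on $Y$ as on $Y^1$, and the
natural map $Y^1/A(Y^1)\to Y/A(Y)$ is bijective.
\end{proof}

\section{Favard's Condition}\label{sec:favard}

From now on we work on $Y^\infty$. Envelopes are no longer needed, only the
following property of rows. Let $\cC$ be the set of $I+K\in L(Y^\infty)$ such
that, for each $i$, the row $R_iK$ is compact and $\|R_iKQ_m\|\to0$ as
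$m\to\infty$. This set contains $I+\W_c$. More generally, it contains $I+K$
whenever $K$ has compact entries and is \emph{band-dominated}, that is, a limit
in $L(Y^\infty)$ of band matrices. Members of $\cC$ preserve strict
convergence. We write $A_n\rto B$, and speak of \emph{rowwise} convergence, if
$\|R_i(A_n-B)\|\to0$ for each $i$. This is implied by $\cP$-convergence, and
$\cC$ is closed under translations and rowwise limits. For $L\in\N$, an
operator or a sequence is \emph{$L$-periodic} if it is invariant under
translation by $L\Z^N$.

\subsection{Passing Surjectivity to a Limit}

\begin{Lemma}\label{lem:approx}
Let $A_n\in\cC$ and $A_n\rto B$. Suppose that
\begin{itemize}
\item[(F)] for every choice of $k_n\in\Z^N$, each subsequence of
$(A_n^{(k_n)})$ has a further subsequence that converges rowwise to an
injective operator.
\end{itemize}
Suppose also that either each $A_n$ is surjective, or each $A_n$ is
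$L_n$-periodic with $L_n\to\infty$. Then $B$ is invertible.
\end{Lemma}

\begin{proof}
We first note the following.
\begin{itemize}
\item[($*$)] If $H_n\rto H\in\cC$, $(x_n)$ is bounded and $H_nx_n\sto y$, then
a subsequence of $(x_n)$ converges strictly to a solution of $Hx=y$.
\end{itemize}
Indeed, $Hx_n\sto y$. The rows of $H-I$ are compact, so by a diagonal argument
$(H-I)x_n$ converges strictly along a subsequence. Then so does
$x_n=Hx_n-(H-I)x_n$, and its limit solves $Hx=y$.

Next, there is a $C$ such that
\begin{equation}\label{eq:stable}
\|x\|_\infty\le C\|A_nx\|_\infty\qquad\text{for all $x\in Y^\infty$ and all
large $n$.}
\end{equation}
Otherwise, along a subsequence, there are unit vectors $x_n$ with
$\|A_nx_n\|_\infty\to0$. Choose $k_n$ with $\|x_n(k_n)\|\ge\frac12$. Applying
(F) and ($*$) to $A_n^{(k_n)}$ and $V_{-k_n}x_n$, we find an injective operator
that annihilates some $x$ with $\|x(0)\|\ge\frac12$, which is impossible.

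Now let $y\in Y^\infty$. If the $A_n$ are surjective, put $y_n=y$. In the
periodic case, let $y_n$ be the $L_n$-periodic sequence that agrees with $y$ on
$(-L_n/2,L_n/2]^N$. The Banach space of $L_n$-periodic sequences is invariant
under $A_n$, and on it $A_n-I$ is compact, being determined by finitely many
rows. By \eqref{eq:stable} and Riesz's theorem, $A_n$ maps this space onto
itself for large $n$. In both cases we obtain $x_n$ with $A_nx_n=y_n\sto y$,
and $(x_n)$ is bounded by \eqref{eq:stable}. By ($*$), the equation $Bx=y$ has
a solution. Finally, $B$ is injective by (F) with $k_n=0$.
\end{proof}

\begin{proof}[Proof that (vii) implies (iii) when $A-I\in\W_c$]
Given $B\in\opsp(A)$, take surjective $B_n\in\opsp(A)$ with $B_nx\sto Bx$ for
all $x\in Y^\infty$. By \eqref{eq:compact} a subsequence converges in the
metric $d$, necessarily to $B$. It satisfies (F), because $\opsp(A)$ is
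compact, is translation invariant, and consists of injective operators. So $B$
is invertible on $Y^\infty$ by Lemma~\ref{lem:approx}.
\end{proof}

\subsection{The One-Dimensional Case}
For $A\in\cC$ let $\rho_A(i):=R_iAV_i$ be the $i$th row, centred at the
diagonal. Then
\[
Ax(i)=\rho_A(i)V_{-i}x,\qquad \rho_{A^{(k)}}(i)=\rho_A(i+k),
\]
and rowwise convergence is pointwise norm convergence of these row sequences.
For any map $\pi:\Z^N\to\Z^N$, the first formula with $\rho_A\circ\pi$ in place
of $\rho_A$ defines another member of $\cC$.

The next theorem, which contains \cite[Theorem 6.31]{CWL}, gives
(viii)$\Rightarrow$(iii) and so completes the proof of Theorem~\ref{main}.

\begin{Theorem}\label{thm:favard}
Let $N=1$ and let $A\in\cC$ be rich. If every $B\in\opsp(A)$ is injective on
$Y^\infty$, then every $B\in\opsp(A)$ is invertible on $Y^\infty$.
\end{Theorem}

\begin{proof}
Let $B$ be the $\cP$-limit of $A^{(h(n))}$, where $|h(n)|\to\infty$. Infinitely
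many of the $h(n)$ have the same sign. From these we can pick $s_n<t_n$ such
that both $L_n:=t_n-s_n$ and the distance from $0$ to $[s_n,t_n]$ tend to
infinity. Then $A^{(s_n)}\rto B$ and $A^{(t_n)}\rto B$.

Let $A_n\in\cC$ be the $L_n$-periodic operator that repeats rows
$s_n,\dots,t_n-1$ of $A$, starting at $0$. Thus
\begin{equation}\label{eq:seam}
\rho_{A_n}(i)=\begin{cases}
\rho_A(s_n+i),&0\le i<L_n,\\
\rho_A(t_n+i),&-L_n\le i<0,
\end{cases}
\end{equation}
and so $A_n\rto B$. By Lemma~\ref{lem:approx}, it remains to check (F). By
periodicity we may take $0\le k_n<L_n$. Every subsequence has a further
subsequence of one of the following two kinds.

\emph{Near the seam:} $k_n$ or $k_n-L_n$ equals a constant $k$. Then
$A_n^{(k_n)}=A_n^{(k)}\rto B^{(k)}\in\opsp(A)$.

\emph{Away from the seam:} $k_n\to\infty$ and $L_n-k_n\to\infty$. By
\eqref{eq:seam}, each fixed row of $A_n^{(k_n)}$ is eventually equal to the
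same row of $A^{(s_n+k_n)}$. Since $|s_n+k_n|\to\infty$ and $A$ is rich, a
subsequence converges rowwise to a member of $\opsp(A)$.

In both cases the limit is injective by hypothesis.
\end{proof}

\begin{Example}[Seidel {\cite[Example 4.1]{Se15}}]\label{ex:two}
The restriction to $N=1$ is necessary. Let $N\ge2$ and $U=\C$, and let
$e_1,\dots,e_N$ be the coordinate vectors. Put $Ax(i)=x(i)$, $0$ or $x(i-e_1)$
according as $i_1<0$, $i_1=0$ or $i_1>0$. The limit operators are $I$,
$V_{e_1}$ and the translates of $A$. All are isometries of $Y^\infty$, but $A$
is not surjective.
\end{Example}

\section{Almost Periodic Operators}\label{sec:ap}

An operator is \emph{almost periodic} if the norm closure $\mathcal H$ of its
set of translates is compact. Such an operator can be made periodic in all
directions at once, so Lemma~\ref{lem:approx} applies for every $N$. We obtain
the following result, which contains \cite[Theorem 6.38]{CWL} and goes back in
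essence to Kurbatov \cite{Kur}.

\begin{Theorem}
For an almost periodic $A\in\cC$, the following are equivalent on $Y^\infty$.
\begin{itemize}
\item[(a)] $A$ is invertible.
\item[(b)] The limit operators of $A$ are invertible, with uniformly bounded
inverses.
\item[(c)] $\nu(A):=\inf_{\|x\|_\infty=1}\|Ax\|_\infty>0$.
\item[(d)] The limit operators of $A$ are injective.
\end{itemize}
\end{Theorem}

\begin{proof}
The sequence $(A^{(le_1)},\dots,A^{(le_N)})_{l\in\N}$ has a norm convergent
subsequence, and translation is isometric. Taking differences of indices, we
find $L_n\to\infty$ with $\eta_n:=\max_j\|A^{(L_ne_j)}-A\|\to0$. So every
translate of $A$ is a norm limit of arbitrarily distant translates, whence
$\mathcal H\subset\opsp(A)$. The reverse inclusion holds by compactness.

The function $\nu$ is translation invariant and norm continuous, hence constant
on $\mathcal H$. If $A$ is invertible, each $B\in\mathcal H$ is at distance
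less than $1/\|A^{-1}\|$ from a translate of $A$, so it is invertible, with
$\|B^{-1}\|=1/\nu(A)$. These facts give
(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d).

Assume (d), and let $A_n\in\cC$ be the $L_n$-periodic operator with
$\rho_{A_n}=\rho_A$ on $[0,L_n)^N$. If $k_n$ lies in this cube and
$|i|\le L_n$, then $k_n+i$ is returned to the cube by at most $N$ steps
$\pm L_ne_j$. Hence
\[
\|\rho_{A_n}(k_n+i)-\rho_A(k_n+i)\|\le N\eta_n ,
\]
so that $A_n^{(k_n)}-A^{(k_n)}\rto0$. This gives $A_n\rto A$ and, since
$\mathcal H=\opsp(A)$ is compact, also (F). Lemma~\ref{lem:approx} now gives
(a).
\end{proof}

\section{Some Further Questions}

We end with two questions about the reach of the method.

\emph{1. Is there a substitute for \eqref{eq:point} outside the Wiener
algebra?} Sections~\ref{sec:point} and~\ref{sec:fred} depend on envelopes, so
they do not cover the criteria of \cite[Theorem 6.28]{CWL} and \cite{LS} for
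general band-dominated operators on $Y^p$.

\emph{2. For $N\ge2$, which operators have periodic approximations satisfying
\textup{(F)} as soon as Favard's condition holds?} Almost periodic operators
do, while the operator of Example~\ref{ex:two} does not.

\begin{thebibliography}{99}

\bibitem{CWL08} S.~N. Chandler-Wilde and M. Lindner, \emph{Sufficiency of
Favard's condition for a class of band-dominated operators on the axis},
J. Funct. Anal. \textbf{254} (2008), 1146--1159.

\bibitem{CWL} S.~N. Chandler-Wilde and M. Lindner, \emph{Limit Operators,
Collective Compactness, and the Spectral Theory of Infinite Matrices},
Mem. Amer. Math. Soc. \textbf{210} (2011), no.~989; arXiv:1005.0166.

\bibitem{CWZ} S.~N. Chandler-Wilde and B. Zhang, \emph{A generalized
collectively compact operator theory with an application to integral equations
on unbounded domains}, J. Integral Equations Appl. \textbf{14} (2002), 11--52.

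\bibitem{Favard} J. Favard, \emph{Sur les \'equations diff\'erentielles
lin\'eaires \`a coefficients presque-p\'eriodiques}, Acta Math. \textbf{51}
(1927), 31--81.

\bibitem{Kur} V.~G. Kurbatov, \emph{On the invertibility of almost periodic
operators}, Mat. Sb. \textbf{180} (1989), 913--923.

\bibitem{LR} B.~V. Lange and V.~S. Rabinovich, \emph{On the Noether property of
multidimensional discrete convolutions}, Mat. Zametki \textbf{37} (1985),
407--421.

\bibitem{Li06} M. Lindner, \emph{Infinite Matrices and their Finite Sections},
Birkh\"auser, 2006.

\bibitem{Li08} M. Lindner, \emph{Fredholmness and index of operators in the
Wiener algebra are independent of the underlying space}, Oper. Matrices
\textbf{2} (2008), 297--306.

\bibitem{LS} M. Lindner and M. Seidel, \emph{An affirmative answer to a core
issue on limit operators}, J. Funct. Anal. \textbf{267} (2014), 901--917;
arXiv:1401.1300.

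\bibitem{Muh} E.~M. Muhamadiev, \emph{On invertibility of differential
operators in the space of continuous functions bounded on the real axis},
Soviet Math. Dokl. \textbf{12} (1971), 49--52.

\bibitem{PK} K. Paturi and J. Kari, \emph{On the surjunctivity and the Garden
of Eden theorem for non-uniform cellular automata}, arXiv:2507.06987.

\bibitem{RRS} V.~S. Rabinovich, S. Roch and B. Silbermann, \emph{Limit
Operators and Their Applications in Operator Theory}, Birkh\"auser, 2004.

\bibitem{Se14} M. Seidel, \emph{Fredholm theory for band-dominated and related
operators: a survey}, Linear Algebra Appl. \textbf{445} (2014), 373--394;
arXiv:1307.1635.

\bibitem{Se15} M. Seidel, \emph{On semi-Fredholm band-dominated operators},
Integral Equations Operator Theory \textbf{83} (2015), 35--47; arXiv:1407.8104.

\bibitem{SS} C.~E. Shin and Q. Sun, \emph{Stability of localized operators},
J. Funct. Anal. \textbf{256} (2009), 2417--2439; arXiv:0811.1612.

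\bibitem{Sj} J. Sj\"ostrand, \emph{Wiener type algebras of pseudodifferential
operators}, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles
1994--1995, Exp. No.~IV, \'Ecole Polytechnique, Palaiseau, 1995.

\end{thebibliography}

\end{document}
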